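\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\mincut}{mincut}
\DeclareMathOperator{\GF}{GF}
\newcommand{\cb}{C_{\mathrm{BHS}}}
\newcommand{\vin}{v_{\mathrm{in}}}
\newcommand{\vout}{v_{\mathrm{out}}}

\title{When Does Choosing Helpers Pay Off in Regenerating Codes? A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regenerating code replaces a failed storage node by downloading data from $d$ helpers. Its classical storage-bandwidth tradeoff assumes \emph{blind helper selection (BHS)}, in which any $d$ survivors may be used. Ahmad and Wang determined exactly for which parameters $(n,k,d)$ a deliberate choice of helpers improves on BHS. Their proof first computes the exact min-cut of two particular schemes, and that computation takes most of the work.

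This paper gives a self-contained proof of the whole characterization in about one page. The main step applies the pigeonhole principle directly to the oldest nodes behind an arbitrary cut, so the minimum cut never has to be located or evaluated.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{distributed} storage network must keep replacing the nodes that it loses. Dimakis \emph{et al.}\ \cite{dimakis} found the tradeoff between storage and repair traffic when the replacement node, the \emph{newcomer}, has no say in which survivors help it. Fractional repetition codes \cite{elrouayheb} showed that well-chosen helpers can sometimes do better. For which parameters is such a gain possible?

Ahmad and Wang \cite[Proposition~1]{aw} gave the complete answer; see also the journal version \cite{awjournal}. Their theorem has a \emph{converse} part, in which no selection rule beats BHS, and an \emph{achievability} part, in which a fixed rule does. We reprove both parts for all parameters, without using any earlier result. The chief saving is in the achievability part, where a chain of exact min-cut formulas is replaced by two paragraphs.

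Section~\ref{sec:problem} sets up the model. Section~\ref{sec:comparison} relates the proof to earlier work, and Section~\ref{sec:preview} shows it on two examples. Section~\ref{sec:main} states the theorem and proves the only lemma. Sections~\ref{sec:converse} and~\ref{sec:achievability} prove the two parts, and Section~\ref{sec:conclusion} concludes.

\section{Problem Statement}\label{sec:problem}
\subsection{Parameters and Helper Selection Schemes}
Fix integers $n\geq2$ and $1\leq k,d\leq n-1$, and reals $\alpha,\beta>0$. The network has \emph{positions} $1,\dots,n$. Each position holds one \emph{active} node, which stores $\alpha$ units of data, and any $k$ active nodes must suffice to recover the file. The first occupants are the \emph{initial} nodes.

Nodes fail one at a time. A newcomer $v$ takes over the failed position and downloads $\beta$ units from each member of a set $H(v)$ of $d$ other active nodes, its helpers. We count $v$ as a new node, distinct from its predecessors in that position. For an initial node we put $H(v)=\emptyset$. Nodes are ordered by age, with ties among the initial nodes broken arbitrarily. Thus \emph{every node is younger than its helpers}.

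A \emph{dynamic helper selection (DHS)} scheme chooses the helper positions as an arbitrary function of the failure sequence so far. It is \emph{stationary} if the choice depends only on the position being repaired.

\subsection{The Information Flow Graph}
Each finite history of failures and helper choices defines an information flow graph (IFG) \cite{dimakis}. It has a source $s$ and the following edges:
\begin{itemize}
\item $\vin\to\vout$ of capacity $\alpha$, for every node $v$, active or not;
\item $s\to\vin$ of infinite capacity, for every initial node $v$;
\item $u_{\mathrm{out}}\to\vin$ of capacity $\beta$, for every $u\in H(v)$.
\end{itemize}
A \emph{data collector} $t$ is attached to a set $T$ of $k$ active nodes by infinite-capacity edges $\vout\to t$, $v\in T$.

For a scheme $A$, let $C_A(\alpha,\beta)$ be the minimum of $\mincut(s,t)$ over all IFGs that $A$ can generate and all data collectors. Let $\cb(\alpha,\beta)$ be the same minimum over all IFGs. As in \cite{aw}, these quantities measure the file size that can be protected, and the theorem is a statement about them. The Appendix, which the proof does not use, converts the gain into an actual code.

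\section{Comparison with Existing Proofs}\label{sec:comparison}
\begin{table}[t]
\caption{Steps of the achievability proof.}
\label{tab:comparison}
\centering
\begin{tabular}{|p{3.3cm}|p{2.5cm}|p{1.4cm}|}
\hline
Step & In \cite{aw} & Here\\
\hline\hline
Bound an arbitrary cut & Prop.~5, App.~B & Lemma~\ref{lem:cut}\\ \hline
Eliminate repeated positions (procedure \textsc{Modify}) & Prop.~6, App.~C & not needed\\ \hline
Find the worst ordering of the families & Prop.~7, App.~E & not needed\\ \hline
Evaluate the family-plus scheme and compare it with the family scheme & Prop.~9, Cor.~1, Apps.~G and~H & not needed\\ \hline
Deduce a strict gain & Prop.~10 & Prop.~\ref{prop:achievability}\\ \hline
\end{tabular}
\end{table}

Several ingredients below are borrowed. Examining a cut in order of age comes from \cite[Lemma~2]{dimakis}. Dividing the positions into families, and noting that a long enough list repeats a family, come from \cite{aw}. A related condition for networks with unavailable nodes appears in \cite{awunavailable}. Silberstein and Etzion \cite{silberstein} showed that fractional repetition codes on clique-free regular graphs, Tur\'an graphs in particular, beat the blind bound.

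Our converse streamlines that of \cite{aw}. The induction in its Lemma~1 becomes the greedy search for a clique familiar from Tur\'an's theorem, and the round-by-round construction in its Claim~1 becomes one extremal choice.

The main difference lies in where the pigeonhole principle is applied. A cut may contain several generations of the same position. Reference \cite{aw} first shows that such repetitions can be eliminated, then derives exact formulas, and only then looks for a repeated family. We observe that repetitions are harmless, because two generations of one position already form a pair from the same family. The argument therefore works on the cut as it stands, and the three middle steps of Table~\ref{tab:comparison} disappear. In \cite{aw} those steps also yield exact tradeoff curves, which are separate results that we do not rederive.

The table and all numbered references to \cite{aw} concern the arXiv text. According to its authors' account in \cite{awflexible}, the journal version also proves achievability by characterizing the tradeoff curve of the family scheme.

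\section{Preview of the Proof}\label{sec:preview}
\emph{Example~1:} Let $(n,k,d)=(6,3,4)$, and fail positions $1,\dots,6$ in order. The last newcomer has four helpers. The youngest of these avoids only one node, so it was helped by one of the other three. Every scheme thus creates three nodes, each helped by the older ones among them. This is the worst case for BHS, so nothing can be gained.

\emph{Example~2:} Let $(n,k,d,\alpha,\beta)=(6,3,3,3,1)$, as in \cite{elrouayheb}, and repair each of the families $\{1,2,3\}$ and $\{4,5,6\}$ from the other. Under BHS, the three oldest nodes behind a cut may contribute as little as $3+2+1$. Under this scheme, two of them share a family, so one of those two did not help the other. Every cut therefore has value at least $7$.

\section{The Main Result}\label{sec:main}
Throughout, write $(x)^+=\max(x,0)$ and
\begin{align*}
r=\left\lceil\frac{n}{n-d}\right\rceil,\quad
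b_i=\min\bigl(\alpha,(d-i)^+\beta\bigr),\quad
B=\sum_{i=0}^{k-1}b_i.
\end{align*}

\begin{proposition}[Ahmad and Wang]\label{prop:main}
Consider the conditions
\begin{itemize}
\item[(i)] $d=1$, $k=3$, and $n$ is odd;
\item[(ii)] $k\leq r$.
\end{itemize}
\emph{Converse:} If (i) or (ii) holds, then $C_A(\alpha,\beta)=\cb(\alpha,\beta)$ for every DHS scheme $A$ and all $\alpha,\beta$.

\emph{Achievability:} If neither holds, then some stationary scheme $A$ has $C_A(d\beta,\beta)\geq\cb(d\beta,\beta)+\beta$ for all $\beta$.
\end{proposition}

Both parts rest on describing cuts as sets of nodes. For a set $S$ of nodes of an IFG, active or not, give each $v\in S$ the weight
\begin{align*}
w_S(v)=\begin{cases}
\alpha, & \text{if $v$ is initial},\\
\min\bigl(\alpha,|H(v)\setminus S|\,\beta\bigr), & \text{otherwise},
\end{cases}
\end{align*}
and let $w(S)=\sum_{v\in S}w_S(v)$. We always list the members of $S$ as $v_0,v_1,\dots$, from oldest to youngest.

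\begin{lemma}\label{lem:cut}
If $t$ is attached to $T$, then
\begin{align*}
\mincut(s,t)=\min_{S\supseteq T}w(S).
\end{align*}
Moreover, $w_S(v_i)\geq b_i$ for every $S$ and every $i<|S|$.
\end{lemma}

\begin{IEEEproof}
Given a cut, let $S$ be the set of nodes whose output vertex lies on the side of $t$. The value can be finite only if $S\supseteq T$. Fix such an $S$. Every edge not entering $t$ meets exactly one input vertex, so the input vertices can be placed independently. For $v\notin S$, placing $\vin$ with $s$ costs nothing. For $v\in S$, placing $\vin$ with $s$ costs $\alpha$, and placing it with $t$ costs $|H(v)\setminus S|\,\beta$, or $\infty$ if $v$ is initial. The cheapest placement therefore costs $w(S)$.

The second claim holds because helpers are older, so $v_i$ has at most $i$ helpers in $S$.
\end{IEEEproof}

The lemma gives the formula of \cite{dimakis} at once:
\begin{align}\label{eq:baseline}
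C_A\geq\cb=B\quad\text{for every scheme $A$.}
\end{align}
Indeed, every $S\supseteq T$ has $w(S)\geq B$. To attain $B$, fail positions $1,\dots,k$ in order, repair each from the $d$ lowest-numbered other positions, and let $S=T$ consist of the $k$ newcomers. Then $v_i$ has exactly $\min(i,d)$ helpers in $S$ and weighs $b_i$.

\section{The Converse}\label{sec:converse}
\begin{proposition}\label{prop:converse}
If (i) or (ii) holds, then $C_A=B$ for every DHS scheme $A$ and all $\alpha,\beta$.
\end{proposition}

\begin{IEEEproof}
By Lemma~\ref{lem:cut} and \eqref{eq:baseline}, it suffices to produce a set $S$ that contains $k$ active nodes and has $w(S)\leq B$. Begin by failing positions $1,\dots,n$ in this order. Let $D_p$ be the set of helper positions that $A$ chooses for position $p$.

\emph{Condition (ii).} Starting from $R_0=\{1,\dots,n\}$, define
\begin{align*}
p_j=\max R_j,\qquad R_{j+1}=R_j\cap D_{p_j}\qquad(0\leq j<k).
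\end{align*}
Each step discards at most $n-d$ positions, and (ii) says that $(k-1)(n-d)<n$. Hence all $k$ maxima exist. They strictly decrease, since $p\notin D_p$. For $l>j$, position $p_l$ lies in $D_{p_j}$ and was repaired before $p_j$, so the newcomer at $p_l$ helped the newcomer at $p_j$. Let $S$ consist of these $k$ newcomers, all of which are active. Then $v_i$ has exactly $i$ helpers in $S$, and so $w(S)=B$.

\emph{Condition (i).} Here $B=\min(\alpha,\beta)$. Call the $n$ nodes now active \emph{roots}, and give them distinct colors. Let each later newcomer inherit the color of its single helper. Among all finite continuations of the failure sequence, choose one that leaves the fewest colors on active nodes. No color is then carried by exactly one active node, since failing that node would remove its color and add none. As $n$ is odd, some color is carried by at least $3=k$ active nodes.

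Let $S$ be the set of all nodes of that color, active or not. Its root is a newcomer and weighs at most $\min(\alpha,\beta)$. Every other member has its helper in $S$ and weighs $0$. Thus $w(S)\leq B$.
\end{IEEEproof}

\section{The Achievability}\label{sec:achievability}
\subsection{The Scheme}
If $d\geq2$, split the positions into $r$ \emph{families} of size at most $n-d$, which is possible since $r(n-d)\geq n$. Assign to each position any $d$ helper positions outside its family.

If $d=1$, split the positions into \emph{groups} of size two, with one group of size three when $n$ is odd. Assign to each position any other position of its group as helper.

A node belongs to the family or group of its position.

\subsection{The Strict Gain}
\begin{proposition}\label{prop:achievability}
If neither (i) nor (ii) holds and $\alpha=d\beta$, then the scheme $A$ above has $C_A\geq B+\beta$.
\end{proposition}

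\begin{IEEEproof}
Take any IFG of $A$ and any set $S$ containing $k$ active nodes. Since $\alpha=d\beta$, we have $b_i=(d-i)^+\beta$ and
\begin{align*}
w_S(v)=\bigl(d-|H(v)\cap S|\bigr)\beta\quad\text{for all } v\in S.
\end{align*}
By Lemma~\ref{lem:cut}, every $v_i$ weighs at least $b_i$, so it suffices to find one that weighs at least $b_i+\beta$.

\emph{Case $d\geq2$.} From $r<k<n$ we get $n-d\geq2$, and hence
\begin{align*}
r=1+\left\lceil\frac{d}{n-d}\right\rceil\leq1+\left\lceil\frac d2\right\rceil\leq d.
\end{align*}
Because $|S|\geq k>r$, the nodes $v_0,\dots,v_r$ exist. Two of them, say $v_j$ and $v_i$ with $j<i$, belong to the same family, possibly even to the same position. Then $v_j$ is not a helper of $v_i$, so $v_i$ has at most $i-1$ helpers in $S$. As $i\leq r\leq d$,
\begin{align*}
w_S(v_i)\geq(d-i+1)\beta=b_i+\beta.
\end{align*}

\emph{Case $d=1$.} Here $r=2$, so $k\geq3$, and $k\geq4$ if $n$ is odd. Thus $k$ exceeds the size of every group, and $S$ meets at least two groups. Let $v_i$ be the oldest member of $S$ outside the group of $v_0$. A helper of $v_i$ would be an older node in the group of $v_i$, so it cannot lie in $S$. Hence $w_S(v_i)=\beta$, whereas $b_i=0$ because $i\geq1$.
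\end{IEEEproof}

Propositions~\ref{prop:converse} and~\ref{prop:achievability}, together with \eqref{eq:baseline}, prove Proposition~\ref{prop:main}.

\begin{remark}
The same proof gives \cite[Proposition~10]{aw}, which asserts the gain for the particular \emph{family-plus} scheme defined there. For $d=1$, that scheme has the form above. For $d\geq2$, we used only that the positions fall into $r$ classes and that no helper comes from the newcomer's own class. If $n<4d$, the $r$ families of the family-plus scheme are such classes. If $n\geq4d$, then $r=2$, and the scheme runs separately on blocks of at least $2d$ positions, each with two families. Take the first families of all blocks as one class and the second families as the other.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
For $d\geq2$, the threshold $r=\lceil n/(n-d)\rceil$ has a simple meaning. Every scheme can be forced to create $r$ nodes, each helped by all the older ones among them, and a partition into $r$ families rules out $r+1$ such nodes. The exception at $d=1$ arises because an odd number of nodes cannot be paired. Deciding whether helper selection is useful requires nothing more than these facts and a description of cuts by sets of nodes.

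\appendix[From the Min-Cut to a Code]
For readers who take ``protecting a file'' to mean exhibiting a code, we supply one. The method is Wu's \cite{wu}, phrased with linked sets as in Gao and Shum \cite{gaoshum}. Exact-repair codes for the family scheme are constructed in \cite{awflexible}. As usual in functional repair, the coding coefficients may depend on the history and are known to the data collector.

\begin{proposition}\label{prop:code}
Let $A$ be a DHS scheme, $M\leq C_A(d,1)$ a positive integer, and $q>d\,2^{nd}$ a prime power. There is a linear code over $\GF(q)$ with $\alpha=d$ and $\beta=1$ that protects a file of $M$ symbols under $A$ through any number of repairs.
\end{proposition}

\begin{IEEEproof}
Each node stores $d$ symbols, called packets. Each helper sends one linear combination of its packets, and the newcomer stores what it receives. Draw an arc to each received packet from every packet of its sender. Call a set of $M$ packets of active nodes \emph{linked} if they are the ends of $M$ vertex-disjoint paths, possibly of length zero, that start at packets of initial nodes.

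Any $k$ active nodes contain a linked set. Indeed, by the integral max-flow min-cut theorem, the IFG has $M$ paths to their data collector that use each helper edge at most once and each initial node at most $d$ times. Replace each visit to a newcomer by the packet received along the edge used, and the visits to an initial node by distinct packets of that node.

It remains to ensure that the coding vectors of every linked set form a basis of $\GF(q)^M$. Initially a Reed--Solomon code of length $nd$ and dimension $M\leq kd$ does this. Now let $I$ be linked after a repair. New packets have no outgoing arcs, so they occur only as ends of the paths. Deleting these ends gives a set $I'$ that was linked before the repair. If the helpers simply forward the packets preceding the deleted ends, then $I$ becomes a copy of $I'$. Hence the determinant of $I$ is a nonzero polynomial, of degree at most $d$, in the repair coefficients. The product of these determinants over the at most $2^{nd}$ linked sets is a nonzero polynomial of degree less than $q$. Some choice of coefficients in $\GF(q)$ therefore makes it nonzero.
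\end{IEEEproof}

When neither (i) nor (ii) holds, Proposition~\ref{prop:achievability} allows $M=B+1$ at $(\alpha,\beta)=(d,1)$. By the cut-set bound \cite{dimakis}, no code under BHS protects more than $B$ symbols at that point.

\end{document}
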